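# Sharp stability of extra invariance for shift-invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastasio, Cabrelli and Paternostro proved that a shift-invariant space in $L^2(\mathbb R^d)$ is invariant under a closed group $M\supset\mathbb Z^d$ if and only if certain frequency cutoffs preserve it. We strengthen this equivalence to a sharp inequality. If the cutoffs preserve the space and its orthogonal complement up to an error $\varepsilon<1/\sqrt2$, then the space lies within $\varepsilon$ of an $M$-invariant space, and we find the optimal bound for every $M$. For non-discrete $M$, the optimal bound jumps to $1$ at $\varepsilon=1/\sqrt2$. We also strengthen the Balian–Low theorem of Hardin, Northington and Powell from $\varepsilon>0$ to the sharp estimate $\varepsilon\ge1/\sqrt2$, under a weaker decay hypothesis. Finally, for principal spaces and $M=\mathbb R^d$, we find the least value of $\varepsilon$ at every polynomial rate of decay.

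## 1. Introduction

A *shift-invariant space* (SIS) is a closed subspace $S\subset L^2(\mathbb R^d)$ invariant under the translations $t_jf=f(\cdot-j)$, $j\in\mathbb Z^d$. Its *length* is its least number of generators, and $P_S$ is the orthogonal projection onto it. We use $\hat f(\omega)=\int f(x)e^{-2\pi i x\cdot\omega}dx$.

Throughout, $M$ is a closed subgroup with $\mathbb Z^d\subsetneq M\subset\mathbb R^d$. Put
$$M^*=\{j\in\mathbb Z^d: j\cdot m\in\mathbb Z\ \text{ for all } m\in M\},\qquad n=[\mathbb Z^d:M^*]=[M:\mathbb Z^d].$$
Thus $2\le n\le\infty$, and $n<\infty$ exactly when $M$ is a lattice. For a coset $\sigma\in\mathbb Z^d/M^*$, define the cutoff $E_\sigma$ by
$$\widehat{E_\sigma f}=\mathbf 1_{[0,1)^d+\sigma}\,\hat f .$$

### Known results

The main theorem of Anastasio, Cabrelli and Paternostro extends the one-variable theorem of [1].

**Theorem** ([3, Theorem 5.1]). *A SIS $S$ is $M$-invariant if and only if $E_\sigma S\subset S$ for all $\sigma$. In that case $S=\bigoplus_\sigma E_\sigma S$.*

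This criterion has been extended to locally compact abelian groups [4] and to group actions [9]. A Zak transform criterion is given in [5], and [8] finds the $M$-invariant space that best fits a finite data set. All these results concern exact invariance. Hogan and Lakey [18] introduced the *discrepancy* to measure failure of invariance. I know of no earlier sharp estimate for the distance from an almost invariant SIS to the invariant ones.

A principal application of the criterion is that extra invariance obstructs localization. Improving [2] and [20], Hardin, Northington and Powell proved the following.

**Theorem** ([17, Theorem 1.3]). *Let $M$ be a lattice. Suppose that the integer translates of $\varphi_1,\dots,\varphi_L$ form a frame for $S\neq\{0\}$, and that $\int|x||\varphi_i|^2<\infty$ for all $i$. If $n$ does not divide the length of $S$, then $S$ is not $M$-invariant.*

Versions for weaker basis properties appear in [19]. A quantitative result for the different setting of Gabor spaces appears in [10].

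### New results

We compare three quantities. The first two are the distance to the invariant spaces and the discrepancy relative to $M$:
$$\rho=\inf\{\|P_S-P_W\|: W\text{ closed and }M\text{-invariant}\},\qquad 
\delta=\sup_{m\in M}\ \sup_{f\in S,\ \|f\|\le 1}\operatorname{dist}(t_mf,S).$$
The third measures the failure of the cutoff criterion. Let $\varepsilon\ge0$ be the least number such that
$$\sum_\sigma\operatorname{dist}(E_\sigma f,V)^2\le\varepsilon^2\|f\|^2\qquad(f\in V),\tag{1}$$
both for $V=S$ and for $V=S^\perp$. Since $E_\sigma$ is self-adjoint, the criterion of [3] says precisely that $\varepsilon=0$ if and only if $S$ is $M$-invariant.

**Theorem A (stability).** *Every SIS satisfies $\varepsilon\le\delta\le2\rho$. If $\varepsilon<1/\sqrt2$, then $\rho\le\varepsilon$, and more precisely*
$$\rho^2+\frac2n\,\rho^2(1-2\rho^2)\le\varepsilon^2,\tag{2}$$
*where $2/\infty=0$. In this case the distance $\rho$ is attained by an $M$-invariant space with the same dimension function as $S$.*

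No finite generation is assumed. The folklore method of averaging a projection and rounding its spectrum gives $\rho\le2\varepsilon$, which is informative only for $\varepsilon<1/2$. The content of Theorem A is the exact bound and its range of validity.

**Theorem B (sharpness).** *Let $0\le s<1/\sqrt2$ and $N\ge2$.*

1. *If $n<\infty$, some finitely generated SIS has $\rho=s$ and gives equality in (2).*
2. *If $n=\infty$, there are finitely generated SISs with $\rho=s$ for which $\varepsilon$ and $\delta$ are arbitrarily close to $s$.*
3. *If $n\ge4N-2$, some finitely generated SIS has $\varepsilon=1/\sqrt2$ and $\rho^2\ge1-1/N$. If $n=\infty$, some SIS has $\varepsilon=1/\sqrt2$ and $\rho=1$.*
4. *The condition on $S^\perp$ cannot be omitted. If $n\ge N$, some SIS satisfies (1) for $V=S$ with $1/N$ in place of $\varepsilon^2$, and yet has $\rho^2\ge1-1/N$.*

For the remaining results, write $\tau_\varphi(R)=\int_{|x|>R}|\varphi|^2$. If $\int|x|^k|\varphi|^2<\infty$, then $\tau_\varphi(R)=o(R^{-k})$.

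**Theorem C (Balian–Low gap).** *Suppose that the integer translates of $\varphi_1,\dots,\varphi_L$ form a frame for $S\ne\{0\}$, and that $\tau_{\varphi_i}(R)=o(1/R)$ for all $i$. If $n=\infty$, or if $n$ does not divide the length of $S$, then*
$$\delta\ge\varepsilon\ge1/\sqrt2 .$$
*For every $M$, the value $\varepsilon=1/\sqrt2$ is attained, and the statement fails if $o(1/R)$ is replaced by $O(1/R)$.*

In several variables, faster decay forces a larger gap.

**Theorem D.**

1. *Suppose that $M$ contains a linear subspace of dimension $k\ge1$. If the integer translates of $\varphi$ form a Riesz basis of $S$ and $\tau_\varphi(R)=o(R^{-k})$, then $\varepsilon^2\ge k/(k+1)$.*
2. *For each $1\le k\le d+1$ there is $\varphi$ with orthonormal integer translates and $\tau_\varphi(R)=O(R^{-k})$ whose SIS satisfies $\varepsilon^2\le(k-1)/k$ for every $M$. For $k=d+1$, it is a Schwartz function.*

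In particular, take $M=\mathbb R^d$ and $\alpha\ge 0$. Among Riesz generators with $\int|x|^\alpha|\varphi|^2<\infty$,
$$\min\varepsilon^2=\frac{k}{k+1},\qquad k=\min(d,\lfloor\alpha\rfloor).$$

## 2. Preliminaries

We use standard fiberization theory [7]. The map $f\mapsto\Phi_f$, where $\Phi_f(\omega)=(\hat f(\omega+j))_{j\in\mathbb Z^d}$, is unitary onto $L^2([0,1)^d;\ell^2(\mathbb Z^d))$. Operators commuting with integer translations correspond to bounded measurable fields $T(\omega)$, and $\|T\|=\operatorname{ess\,sup}\|T(\omega)\|$.

The *dimension function* of $S$ is $\operatorname{rank}P_S(\omega)$, and its essential supremum is the length of $S$. If the translates of $\varphi_1,\dots,\varphi_L$ form a frame for $S$, then the operator
$$\Phi(\omega)=[\Phi_{\varphi_1}(\omega),\dots,\Phi_{\varphi_L}(\omega)]:\mathbb C^L\to\ell^2(\mathbb Z^d)$$
has the same range as $P_S(\omega)$, and its nonzero singular values are at least some fixed $a>0$, for a.e. $\omega$. For a Riesz basis it is also injective.

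On a fiber, $E_\sigma$ is the coordinate projection onto $\ell^2(\sigma)$. The translation $t_m$ acts as $e^{-2\pi i m\cdot\omega}U_m$, where $U_m=\sum_\sigma e^{-2\pi i m\cdot\sigma}E_\sigma$. The cosets $\sigma$ give distinct characters of the compact group $M/\mathbb Z^d$. Hence, if $T$ commutes with integer translations,
$$\mathbb E(T):=\sum_\sigma E_\sigma TE_\sigma=\int_{M/\mathbb Z^d}t_mTt_{-m}\,dm,\tag{3}$$
with normalized Haar measure. Let $\mathcal D$ be the von Neumann algebra of operators commuting with all $t_m$, $m\in M$. By (3), $\mathbb E(T)\in\mathcal D$, and every element of $\mathcal D$ commutes with every $E_\sigma$.

A *reflection* is a self-adjoint unitary. Write $\operatorname{Re}T=(T+T^*)/2$. For orthogonal projections $P,Q$ we have
$$\operatorname{Re}\big((2P-1)(2Q-1)\big)=1-2(P-Q)^2,\tag{4}$$
and also the standard identity $\|P-Q\|=\max(\|Q^\perp P\|,\|P^\perp Q\|)$.

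From now on put
$$P=P_S,\qquad P_m=t_mPt_{-m},\qquad J=2P-1,\qquad B=\mathbb E(J),\qquad\gamma=1-2\varepsilon^2 .$$

**Lemma 1.** *We have $\gamma=\min\operatorname{spec}\operatorname{Re}(JB)$ and $\varepsilon^2=\big\|\int(P-P_m)^2dm\big\|$. Moreover, $\varepsilon\le\delta\le2\rho$.*

*Proof.* Let $A=\mathbb E(P)$. The left side of (1) equals $\langle(1-A)f,f\rangle$ for $V=S$, and $\langle Af,f\rangle$ for $V=S^\perp$. So $\varepsilon^2=\|H\|$, where
$$H=P(1-A)P+P^\perp AP^\perp\ge0.$$
Also $\operatorname{Re}(JB)=PBP-P^\perp BP^\perp=1-2H$. By (3) and (4), $H=\int(P-P_m)^2dm$.

Since $M=-M$, we have $\delta=\sup_m\|P-P_m\|$. This gives $\varepsilon\le\delta$, and the triangle inequality gives $\delta\le 2\rho$. ∎

The next lemma is a form of the $\tan2\Theta$ theorem; compare [14, 16].

**Lemma 2.** *Let $J$ be a reflection and $T$ a self-adjoint contraction with $\operatorname{Re}(JT)\ge b>0$. Then $|T|\ge b$ and $\operatorname{Re}(J\operatorname{sgn}T)\ge b$.*

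*Proof.* The hypothesis gives $\|Tx\|\ge b\|x\|$, so $|T|\ge b$. For real $t$, put $R_t=(T-it)^{-1}$. Then
$$JR_t+R_t^*J=R_t^*(TJ+JT)R_t\ge2b\,(T^2+t^2)^{-1}.$$
Adding the inequalities for $t$ and $-t$ gives
$$\operatorname{Re}\big(JT(T^2+t^2)^{-1}\big)\ge b\,(T^2+t^2)^{-1}.$$
Integrate over $t>0$ and multiply by $2/\pi$. The result is $\operatorname{Re}(J\operatorname{sgn}T)\ge b|T|^{-1}\ge b$. ∎

## 3. Proof of Theorem A

The first assertion is in Lemma 1. Assume now that $\gamma>0$.

**Step 1: a convex problem.** Let $\mathcal C$ be the set of self-adjoint contractions in $\mathcal D$, and put
$$c=\max_{T\in\mathcal C}\ \min\operatorname{spec}\operatorname{Re}(JT).$$
The maximum exists because $\mathcal C$ is compact in the weak operator topology and the objective is an infimum of continuous functions. Since $B\in\mathcal C$, we have $c\ge\gamma>0$.

By Lemma 2, the maximum is attained at a reflection $K=2Q-1\in\mathcal D$. By (4), $\operatorname{ran}Q$ is a nearest $M$-invariant space and
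$$c=1-2\rho^2.$$
Thus $\rho\le\varepsilon$. Since $\|P(\omega)-Q(\omega)\|<1$ a.e., the dimension functions agree.

This proves the theorem if $n=\infty$ or $c=1$. Assume from now on that $n<\infty$ and $c<1$.

**Step 2: a state certifying optimality.** Put
$$C=\operatorname{Re}(JK),\qquad X=J-CK=\tfrac12(J-KJK).$$
The operator $C$ commutes with $J$ and $K$, and $c\le C\le1$. The operator $X$ is self-adjoint, commutes with $C$, anticommutes with $K$, and satisfies $X^2=1-C^2$. Let $\mathcal Y$ be the set of self-adjoint elements of $\mathcal D$ that anticommute with $K$.

We claim that there is a state $\mu$ on $\mathcal B(L^2)$ such that
$$\mu(C)=c,\qquad\mu(XY+YX)=0\quad(Y\in\mathcal Y).\tag{5}$$

First note that any state with $\mu(C)=c$ satisfies $\mu((C-c)^2)=0$, because $0\le C-c\le1$. By Cauchy–Schwarz and polynomial approximation, it therefore satisfies
$$\mu(F(C)T)=\mu(TF(C))=F(c)\mu(T)\tag{6}$$
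for every bounded $T$ and every continuous $F$ on $[c,1]$.

The convex set $\{\operatorname{Re}(JT)-c:T\in\mathcal C\}$ is disjoint from the open cone of positive invertible operators. Hahn–Banach separation in the space of self-adjoint operators gives a state $\mu$ with $\mu(\operatorname{Re}(JT))\le c$ for all $T\in\mathcal C$. Taking $T=K$ gives $\mu(C)=c$.

If $Y\in\mathcal Y$ and $t\in\mathbb R$, then $(K+tY)^2=1+t^2Y^2$. Therefore
$$c+t\,\mu(\operatorname{Re}(JY))\le c\sqrt{1+t^2\|Y\|^2}\qquad\text{for all }t,$$
which forces $\mu(\operatorname{Re}(JY))=0$. By (6), $\mu(CKY+YKC)=c\,\mu(KY+YK)=0$. Since $J=CK+X$, this proves (5).

**Step 3: symmetrization.** Put $V=X/\sqrt{1-c^2}$. Then $V^2$ is a function of $C$ whose value at $c$ is $1$. Consider the operations
$$\mu\mapsto\mu(K\,\cdot\,K),\qquad\mu\mapsto\mu(V\,\cdot\,V).$$
Both preserve the convex set of states satisfying (5). For the first, $K$ commutes with $C$ and with $XY+YX$. For the second, use (6) and the identity
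$$V(XY+YX)V=V^2YX+XYV^2.$$
By (6) and $KV=-VK$, the two operations are commuting involutions of this set. After averaging, we may assume that $\mu$ is fixed by both. In particular, $\mu$ vanishes on every operator that anticommutes with $K$.

We have $B=\mathbb E(C)K+\mathbb E(X)$, where $\mathbb E(C)$ commutes with $K$ and $\mathbb E(X)\in\mathcal Y$. Hence $JB$ equals $C\,\mathbb E(C)+X\,\mathbb E(X)$ plus an operator that anticommutes with $K$. By Lemma 1, (5) and (6),
$$\gamma\le\mu(\operatorname{Re}(JB))=c\,\mu(\mathbb E(C)).\tag{7}$$

**Step 4: the dependence on $n$.** Put $D=(1-C)^{1/2}$ and $G=X(1+C)^{-1/2}$. These are commuting self-adjoint operators with $D^2=G^2=1-C$, and $Y:=\mathbb E(DG)$ belongs to $\mathcal Y$. Define
$$T_\sigma=DE_\sigma+GE_\sigma V .$$
Then
$$\sum_\sigma T_\sigma^*T_\sigma=\mathbb E(1-C)+V\,\mathbb E(1-C)\,V+YV+VY .$$
By (5) and Step 3, the value of $\mu$ on this operator is $2\mu(\mathbb E(1-C))$.

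On the other hand, $\sum_\sigma T_\sigma=D+GV$ is a function of $C$ whose value at $c$ is $2\sqrt{1-c}$. Apply $\mu$ to the Cauchy–Schwarz inequality
$$\Big(\sum_\sigma T_\sigma\Big)^*\Big(\sum_\sigma T_\sigma\Big)\le n\sum_\sigma T_\sigma^*T_\sigma .$$
This gives $4(1-c)\le2n\,\mu(\mathbb E(1-C))$. Together with (7),
$$1-2\varepsilon^2\le c\Big(1-\frac2n(1-c)\Big)=(1-2\rho^2)\Big(1-\frac{4\rho^2}n\Big).$$
This is (2). ∎

## 4. Proof of Theorem B

A finite-rank projection $P$ on $\ell^2(\mathbb Z^d)$ defines a finitely generated SIS, by taking $P(\omega)=P$ on $[0,1)^d$. All three quantities can then be computed in $\ell^2(\mathbb Z^d)$. Lemma 1 gives $\varepsilon$, we have $\delta=\sup_m\|P-U_mPU_m^*\|$, and $\rho$ is the distance from $P$ to the projections commuting with all $E_\sigma$.

**Lemma 3.** *Let $u,v:\mathbb C^r\to\ell^2(\mathbb Z^d)$ be isometries. Suppose that*
$$\mathbb E(uu^*)=\kappa Q,\qquad\mathbb E(vv^*)=\kappa Q',\qquad\mathbb E(uv^*)=0,$$
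*where $0<\kappa\le1$ and $Q,Q'$ are mutually orthogonal projections. For $0\le s<1/\sqrt2$, put*
$$w=\sqrt{1-s^2}\,u+sv,\qquad P=Q-uu^*+ww^*.$$
*Then $P$ is a finite-rank projection with $\rho=s$ and $\varepsilon^2=s^2+\kappa s^2(1-2s^2)$.*

*Proof.* The projections $Q,Q'$ commute with all $E_\sigma$. Taking traces shows that both have rank $r/\kappa$. Also $\operatorname{tr}(Q^\perp uu^*)=\operatorname{tr}(Q^\perp\mathbb E(uu^*))=0$, so $Qu=u$. Likewise $Q'v=v$. Thus $P$ is a projection and $\|P-Q\|=s$, so $\rho\le s$.

We have $\mathbb E(P)=(1-\kappa s^2)Q+\kappa s^2Q'$. On $\operatorname{ran}(Q+Q')$ this gives $B=(1-2\kappa s^2)(2Q-1)$. On the orthogonal complement, $B=J=-1$. By Lemma 1 and (4),
$$1-2\varepsilon^2=(1-2\kappa s^2)(1-2s^2),$$
which is the stated formula.

For the lower bound on $\rho$, put $\Pi=uu^*+vv^*$. This projection commutes with $J$, and
$$Z:=J\Pi=(1-2s^2)(uu^*-vv^*)+2s\sqrt{1-s^2}\,(uv^*+vu^*).$$
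So $\mathbb E(Z)=\kappa(1-2s^2)(Q-Q')$. If $K=2Q''-1$ is any reflection commuting with all $E_\sigma$, then
$$2r\big(1-2\|P-Q''\|^2\big)\le\operatorname{tr}\big(\Pi\operatorname{Re}(JK)\big)=\operatorname{tr}(\mathbb E(Z)K)\le2r(1-2s^2).$$
Hence $\rho\ge s$. ∎

**Part 1.** Each of the $n$ cosets is infinite. Number them $0,\dots,n-1$ and choose a copy of $\mathbb C^2$ in each $\ell^2(\sigma)$. Let $\pi_j$ be the projection of $\mathbb C^2$ onto the line spanned by $(\cos(\pi j/n),\sin(\pi j/n))$. Then $\sum_j\pi_j=(n/2)I$, so
$$ux=\sqrt{2/n}\,(\pi_jx)_j,\qquad vx=\sqrt{2/n}\,((1-\pi_j)x)_j$$
define isometries on $\mathbb C^2$. They satisfy the hypotheses of Lemma 3 with $Q=\bigoplus\pi_j$, $Q'=\bigoplus(1-\pi_j)$ and $\kappa=2/n$.

**Part 2.** The infinite finitely generated abelian group $\mathbb Z^d/M^*$ has an element $j_0+M^*$ of infinite order. Let $N\ge2$ be a power of two. The Rudin–Shapiro polynomial of degree $N-1$ has coefficients $\pm1$ and modulus at most $\sqrt{2N}$ on the unit circle. Multiplying it by $1-z^N$ gives signs $b_0,\dots,b_{2N-1}$ with
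$$\sum_lb_l=0,\qquad\max_{|z|=1}\Big|\sum_lb_lz^l\Big|\le2\sqrt{2N}.$$
With $e_j$ the standard basis vectors, put
$$u=N^{-1/2}\sum_{b_l=1}e_{lj_0},\qquad v=N^{-1/2}\sum_{b_l=-1}e_{lj_0}.$$
Lemma 3 applies with $r=1$ and $\kappa=1/N$. Thus $\rho=s$, and $\varepsilon\to s$ as $N\to\infty$.

To estimate $\delta$, fix $m\in M$ and write
$$U_mu=\alpha u+\alpha'u',\qquad U_mv=\beta v+\beta'v',$$
where $u,u'\in\operatorname{ran}Q$ and $v,v'\in\operatorname{ran}Q'$ are orthonormal and $\alpha',\beta'\ge0$. The choice of signs gives $|\alpha-\beta|\le\eta:=2\sqrt{2/N}$. Hence $\tilde v=\alpha v+\alpha'v'$ satisfies $\|\tilde v-U_mv\|^2\le\eta^2+2\eta$.

We have $P-Q=[u,v]\Delta[u,v]^*$ for a $2\times2$ matrix $\Delta$ of norm $s$. Identify $\operatorname{span}\{u,u',v,v'\}$ with $\mathbb C^2\otimes\mathbb C^2$. Then
$$[u,v]\Delta[u,v]^*-[U_mu,\tilde v]\Delta[U_mu,\tilde v]^*$$
is the tensor product of $\Delta$ with a difference of two rank-one projections, so its norm is at most $s$. Since $U_m$ commutes with $Q$, it follows that
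$$\varepsilon\le\delta\le s\big(1+2\sqrt{\eta^2+2\eta}\big).$$
Thus $\delta\to s$ as well.

**An observation for Parts 3 and 4.** Let $e_i$, $i\in\Lambda$, be finitely many standard basis vectors from distinct cosets, and suppose $\operatorname{ran}P\subset\mathbb C^\Lambda$. Let $Q$ be any projection commuting with all $E_\sigma$. Put $t=\|P-Q\|$ and $I=\{i\in\Lambda:Qe_i\ne0\}$. Then
$$\sum_{i\in I}|h_i|^2\ge(1-t^2)\|h\|^2\quad(h\in\operatorname{ran}P),\qquad\|Pz\|^2\ge(1-t^2)\|z\|^2\quad(z\in\mathbb C^I).\tag{8}$$
The first inequality holds because its left side is at least $\|Qh\|^2$. For the second, the vector $y=\sum_{i\in I}z_iQe_i/\|Qe_i\|^2$ lies in $\operatorname{ran}Q$ and satisfies $Py=Pz$ and $\|y\|\ge\|z\|$.

Let $H_N=\{x\in\mathbb C^N:\sum_ix(i)=0\}$, and let $x_i$ be the projection of the $i$-th basis vector onto $H_N$. The $x_i$ form a Parseval frame of $H_N$, with $\sum_ix_i=0$ and $\langle x_i,x_j\rangle=\delta_{ij}-1/N$.

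**Part 4.** Place the coordinates of $\mathbb C^N$ in distinct cosets, and let $P$ project onto $H_N$. Then $\mathbb E(P)=1-1/N$ on $\mathbb C^N$, which gives the asserted bound for $V=S$.

If some $i\notin I$, apply (8) to $h=x_i$ to get $1-t^2\le1/N$. Otherwise apply it to $z=(1,\dots,1)$ to get $t=1$.

**Part 3.** The construction is in the spirit of the frame examples in [12, 13]. In $H_N\oplus\mathbb C^N$, consider the $4N-2$ vectors
$$f_{i,\pm}=\Big(\frac{x_i}{\sqrt2},\ \pm\frac{e_i}{\sqrt{2N}}\Big)\quad(1\le i\le N),$$
$$g_l=\Big(0,\ \frac1{\sqrt{2N}}\big(\zeta^{lj}\big)_{j=1}^N\Big)\quad(1\le l\le2N-2),$$
where $\zeta$ is a primitive root of unity of order $2N-2$.

The frame operators of the two families are $1\oplus\frac1N$ and $0\oplus\frac{N-1}N$. Every vector has squared norm $1/2$. So their Gram matrix $P$ is a projection with constant diagonal $1/2$. Place its coordinates $\Lambda$ in distinct cosets. Then $B=0$ on $\mathbb C^\Lambda$ and $B=J=-1$ on the complement. Hence $\varepsilon^2=1/2$.

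Suppose that, for some $i$, neither $(i,+)$ nor $(i,-)$ lies in $I$. Let $h\in\operatorname{ran}P$ be the sequence of frame coefficients of $(x_i,0)$. The fraction of $\|h\|^2$ outside those two coordinates is $1/N$, so (8) gives $1-t^2\le1/N$.

Otherwise, choose one index $(i,\pm)\in I$ for each $i$, and let $z$ be the indicator of the chosen indices. Then $\|z\|^2=N$, while $\|Pz\|^2=\|\sum_if_{i,\pm}\|^2=1/2$. Again (8) gives $1-t^2\le1/N$. Thus $\rho^2\ge1-1/N$.

If $n=\infty$, partition $[0,1)^d$ into sets $\Omega_2,\Omega_3,\dots$ of positive measure, and use the $N$-th projection on $\Omega_N$. The resulting SIS has $\varepsilon^2=1/2$ and $\rho=1$. ∎

## 5. Proof of Theorem C

As in [17, 20], we show that an integer-valued function is constant. The ranks used there are unstable under perturbation, so we count eigenvalues above $1/2$ instead. The constancy argument is in the spirit of [6].

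Suppose $\varepsilon<1/\sqrt2$, so that $\gamma>0$. For a.e. $\omega\in\mathbb R^d$, let $P(\omega)$ project onto $\operatorname{ran}\Phi(\omega)$. Let $\nu_\sigma(\omega)$ be the number of eigenvalues of $E_\sigma P(\omega)E_\sigma$ greater than $1/2$, with multiplicity. Replacing $\omega$ by $\omega+j$ shifts the coordinates and permutes the cosets, so
$$\nu_\sigma(\omega+j)=\nu_{\sigma+j}(\omega)\qquad(j\in\mathbb Z^d).\tag{9}$$

Apply Lemmas 1 and 2 on each fiber. They give $|B(\omega)|\ge\gamma$, so no $E_\sigma P(\omega)E_\sigma$ has an eigenvalue in $(\frac{1-\gamma}2,\frac{1+\gamma}2)$. By (4), they also show that the projection $(1+\operatorname{sgn}B(\omega))/2$ is within $\varepsilon<1$ of $P(\omega)$. Therefore
$$\sum_\sigma\nu_\sigma(\omega)=\operatorname{rank}P(\omega)\le L.\tag{10}$$

By the spectral gap and Weyl's eigenvalue inequality, $\|P(\omega)-P(\omega')\|<\gamma$ implies that $\nu_\sigma(\omega)=\nu_\sigma(\omega')$ for all $\sigma$.

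Each unit vector of $\operatorname{ran}P(\omega)$ equals $\Phi(\omega)z$ for some $\|z\|\le1/a$. Comparing it with $\Phi(\omega')z$, and then exchanging $\omega$ and $\omega'$, gives $\|P(\omega)-P(\omega')\|\le\|\Phi(\omega)-\Phi(\omega')\|/a$. Thus, for $\omega,\omega'$ outside a null set,
$$\sum_\sigma|\nu_\sigma(\omega)-\nu_\sigma(\omega')|\le\frac{2L}{a^2\gamma^2}\|\Phi(\omega)-\Phi(\omega')\|^2.\tag{11}$$

Define
$$g(h)=\int_{[0,1)^d}\sum_\sigma|\nu_\sigma(\omega+h)-\nu_\sigma(\omega)|\,d\omega .$$
The integrand is periodic by (9), so $g$ is subadditive. By (11) and Plancherel's theorem,
$$g(h)\lesssim\sum_i\int\min(1,|h|^2|x|^2)|\varphi_i(x)|^2dx=|h|^2\sum_i\int_0^{1/|h|}2R\,\tau_{\varphi_i}(R)\,dR=o(|h|)$$
as $h\to0$. Hence $g(h)\le Ng(h/N)\to0$ as $N\to\infty$, for every $h$.

So each $\nu_\sigma$ is a.e. constant on $\mathbb R^d$. By (9), all these constants equal one integer $\nu$. Since $S\ne\{0\}$, (10) shows that $n<\infty$ and that $S$ has length $n\nu$. This contradicts the hypothesis, and proves the inequality.

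Sharpness follows from Theorem D(2), which is proved independently below. For $k=2$ it gives a space of length one that satisfies the hypotheses and has $\varepsilon\le1/\sqrt2$. For $k=1$ it gives a space of length one with $\tau_\varphi(R)=O(1/R)$ and $\varepsilon=0$. ∎

## 6. Proof of Theorem D

For a Riesz generator $\varphi$, write $\Phi=\Phi_\varphi$ and $p_\sigma(\omega)=\|E_\sigma\Phi(\omega)\|^2/\|\Phi(\omega)\|^2$. On a fiber, $A=\mathbb E(P)$ is positive with trace one, and $PAP=(\sum p_\sigma^2)P$. Thus $P(1-A)P$ has norm $1-\sum p_\sigma^2$, and the positive operator $P^\perp AP^\perp$ has this same number as its trace. The proof of Lemma 1 now gives
$$\varepsilon^2=\operatorname*{ess\,sup}_\omega\Big(1-\sum_\sigma p_\sigma(\omega)^2\Big).\tag{12}$$

### The lower bound

We approximate the fiber map by a continuous one and then use a covering theorem. The smoothing step is in the spirit of the VMO argument of [15].

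By the structure theorem for closed subgroups [3, Section 3], a change of variables in $GL_d(\mathbb Z)$ arranges that $M\supset\mathbb R^k\times\{0\}$. This preserves the hypotheses, and it preserves $\varepsilon$ by the integral formula in Lemma 1. Now $M^*\subset\{0\}\times\mathbb Z^{d-k}$.

Write $\omega=(x,y)\in\mathbb R^k\times\mathbb R^{d-k}$. Integrals in $y$ are over $[0,1)^{d-k}$, and $y$ is absent if $k=d$. For $j\in\mathbb Z^k$, let $F_j$ be the coordinate projection onto $\ell^2(\{j\}\times\mathbb Z^{d-k})$.

Suppose $\varepsilon^2<k/(k+1)$. Each coset lies in one set $\{j\}\times\mathbb Z^{d-k}$, and $\max p_\sigma\ge\sum p_\sigma^2$. So (12) gives, a.e.,
$$\|\Phi\|\ge a,\qquad\max_j\frac{\|F_j\Phi\|^2}{\|\Phi\|^2}\ge1-\varepsilon^2>\frac1{k+1}.\tag{13}$$

*Smoothing.* Let $f\in L^2$ be supported in $\{|u|\le R\}$, with $R\ge1$. Then $\Phi_f(\omega)$ is the sequence of Fourier coefficients of the finite sum
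$$u\mapsto\sum_{l\in\mathbb Z^d}f(u+l)e^{-2\pi i(u+l)\cdot\omega},\qquad u\in[0,1)^d.$$
In particular, $\Phi_f$ is a smooth $\ell^2$-valued map. For fixed $u$, the first $k$ coordinates of $l$ take at most $(2R+1)^k$ values in this sum. Cauchy–Schwarz in those coordinates, followed by Parseval's identity in $y$, gives
$$\int\sup_x\|\Phi_f(x,y)\|^2dy\le(2R+1)^k\|f\|_2^2.\tag{14}$$

Let $R=2^m$, and let $\Psi$ be the fiber map of $\varphi\mathbf 1_{\{|u|\le R\}}$. Put
$$\alpha_R(y)=R^k\int_{[0,1)^k}\|\Phi(x,y)-\Psi(x,y)\|^2dx,\qquad\beta_R(y)=R^{-1}\sup_x\|\nabla_x\Psi(x,y)\|.$$
Then $\int\alpha_R=R^k\tau_\varphi(R)\to0$. Applying (14) to the dyadic pieces of $u_i\varphi(u)$, $i\le k$, gives
$$\|\beta_R\|_{L^2}\lesssim2^{-m}\Big(\|\varphi\|_2+\sum_{l=1}^m2^{l(1+k/2)}\tau_\varphi(2^{l-1})^{1/2}\Big)\to0,$$
because the $l$-th summand is $o(2^l)$.

Given $\eta>0$, we can therefore fix $R$ and $y$ such that $\alpha_R(y)<\eta^2$, $\sqrt k\,\beta_R(y)<\eta$, and (13) holds at $(z,y)$ for a.e. $z$.

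Let $x\in\mathbb R^k$ be arbitrary. The mean of the periodic function $\|\Phi(\cdot,y)-\Psi(\cdot,y)\|^2$ over $x+[0,1/R]^k$ is less than $\eta^2$. This cube thus contains a point $z$ where (13) holds and $\|\Phi(z,y)-\Psi(z,y)\|<\eta$. The gradient bound then gives
$$\|\Psi(x,y)-\Phi(z,y)\|<2\eta.$$

For sufficiently small $\eta$, it follows that $\xi(x)=\Psi(x,y)/\|\Psi(x,y)\|$ is defined and continuous on $\mathbb R^k$, and that $\max_j\|F_j\xi(x)\|^2>1/(k+1)$ for every $x$.

*Covering.* The open sets
$$O_j=\{x:\|F_j\xi(x)\|^2>1/(k+1)\}=O_0-j\qquad(j\in\mathbb Z^k)$$
cover $\mathbb R^k$. Since $\|\xi\|=1$, no point belongs to $k+1$ of them. Since $\xi([0,1]^k)$ is compact in $\ell^2$, only finitely many of them meet $[0,1]^k$. Hence $O_0$ is bounded.

Lebesgue's covering theorem states that if a $k$-dimensional cube has a finite open cover in which no member meets two opposite faces, then some point belongs to $k+1$ members. A sufficiently large cube gives a contradiction. This proves Part 1.

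### The examples

Take the standard $\mathbb Z^d$-periodic triangulation of $\mathbb R^d$ with vertex set $\mathbb Z^d$. Let $\lambda$ be the piecewise affine function equal to $1$ at the origin and $0$ at the other vertices. The nonzero numbers among $\lambda(\omega+j)$, $j\in\mathbb Z^d$, are the nonzero barycentric coordinates of $\omega$.

Let $\lambda_1(\omega)\ge\lambda_2(\omega)\ge\cdots$ be the decreasing rearrangement of $(\lambda(\omega+j))_j$, and put
$$h=\lambda_1-\lambda_{k+1}\in[0,1].$$
The $\lambda_i$ are periodic, and they share a Lipschitz constant $\ell$ with $\lambda$.

If $k=d+1$, then $h\ge1/(d+1)$. If $k\le d$, the condition $h\le t$ forces $k+1$ barycentric coordinates to lie within $t$ of each other. This confines $k$ independent affine functions on a simplex to $[-t,t]$, so
$$|\{h\le t\}\cap[0,1)^d|\lesssim t^k.\tag{15}$$

Let $\psi$ be a smooth probability density supported in the ball of radius $1/(8\ell)$. For $m\ge0$, put $\psi_m=2^{md}\psi(2^m\cdot)$ and
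$$A_m=\{\lambda=\lambda_1,\ \ 2^{-m-1}<h<2^{-m+2}\},\qquad w=\sum_{m\ge0}\mathbf 1_{A_m}*\psi_m .$$
On the support of the $m$-th summand, the Lipschitz bounds give
$$2^{-m-2}\le\lambda-\lambda_{k+1}\le h\le2^{-m+3}.$$
Consequently $w$ has compact support, and for each $\omega$ at most $k$ of the numbers $w(\omega+j)$ are nonzero. Also, near any point of $\{h>0\}$ only boundedly many summands are nonzero, and they have $2^{-m}\asymp h$. So $w$ is smooth there, with $|\partial^\beta w|\lesssim_\beta h^{-|\beta|}$.

If $h(\omega)>0$, choose $m\ge0$ with $2^{-m}\le h(\omega)<2^{-m+1}$. The ball of radius $2^{-m}/(8\ell)$ about $\omega$ is covered by the integer translates of $A_m$. Hence $\sum_jw(\omega+j)\ge1$, and so $\sum_jw(\omega+j)^2\ge1/k$.

On the full-measure set $\{h>0\}$, define
$$\hat\varphi=w\Big/\Big(\sum_jw(\cdot+j)^2\Big)^{1/2}.$$
The integer translates of $\varphi$ are orthonormal. Each fiber has at most $k$ nonzero entries, so (12) gives $\varepsilon^2\le1-1/k$ for every $M$. Moreover, $|\partial^\beta\hat\varphi|\lesssim_\beta h^{-|\beta|}$.

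If $k=d+1$, then $\hat\varphi\in C_c^\infty$, so $\varphi$ is a Schwartz function.

If $k\le d$, the derivative bounds and the Lipschitz continuity of $h$ show that the $k$-th difference with step $|v|\le1$ satisfies
$$|\Delta_v^k\hat\varphi|\lesssim\min\big(1,(|v|/h)^k\big).$$
It is supported in a fixed compact set. Summing over dyadic levels of $h$ with (15), and using Plancherel's theorem, we obtain
$$\int|e^{-2\pi iv\cdot x}-1|^{2k}|\varphi(x)|^2dx=\|\Delta^k_v\hat\varphi\|_2^2\lesssim|v|^k .$$
For $|x|\ge R$, the average of $|e^{-2\pi iv\cdot x}-1|^{2k}$ over $|v|\le1/R$ is bounded below by a positive constant. Averaging therefore gives $\tau_\varphi(R)\lesssim R^{-k}$. This proves Part 2. ∎
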